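\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\Pois}{\mathcal{P}ois}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BC}{B}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
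\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\title{Koszul resolutions for Poisson structures of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous Poisson structures of degree $d$ are the representations of a quadratic properad with one generator and one relation. This properad is classically known to be Koszul for $d=1$, and A.~Khoroshkin recently settled the case $d=2$. We prove that it is Koszul for every $d$. More generally, we associate a properad to any commutative Koszul algebra with two additional gradings and show that it is Koszul. This gives explicit minimal resolutions, in all genera, for polynomial and formal Poisson structures vanishing at the origin and for compatible families of homogeneous Poisson structures.
\end{abstract}

\maketitle

\section*{Introduction}

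A Poisson structure on a vector space is homogeneous of degree $d$ if the bracket of two linear functions is a form of degree $d$. Such structures arise as the leading terms of Poisson structures at their zeros. They also occur in compatible families in the theory of integrable systems; the Toda lattice, for instance, has a linear, a quadratic and a cubic bracket. A bracket of degree $d$ is a tensor with $d$ symmetric inputs and two skew-symmetric outputs, and the Jacobi identity is quadratic in this tensor. These brackets are therefore the representations of a quadratic properad, which we denote by $\Pois_d$. To know the relations among the consequences of the Jacobi identity, the relations among those, and so on, is to know the minimal resolution of $\Pois_d$. There is an evident candidate, and it is a resolution precisely when $\Pois_d$ is Koszul.

The properad $\Pois_1$ governs Lie coalgebras and is Koszul by \cite{GK}. The candidate resolution for $d=2$ was used by A.~Khoroshkin and S.A.~Merkulov in their study of the quantization of quadratic Poisson structures \cite{KM}, and the Koszulness of $\Pois_2$ was proved by Khoroshkin in \cite{Kh}. To the best of our knowledge the question has been open for all $d\geq 3$. The difficulty lies in the graphs of positive genus. The genus zero part is a matter of Koszul duality for dioperads \cite{Gan}, but the passage from dioperads to properads is not exact \cite{MeV}. The methods which overcome this for Lie bialgebras, namely $\frac12$props \cite{MaV} and distributive laws \cite{Va}, start from generators with a single input or a single output. For $d\geq 2$ there are no such generators.

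Our first result answers the question in all degrees.

\begin{thmalpha}\label{thmA}
The properad $\Pois_d$ is Koszul for every $d\geq 1$. Its minimal resolution has one generator $e_w$ for each $w\geq 1$. This generator has degree $1-w$, with $w+1$ skew-symmetric outputs and $w(d-1)+1$ symmetric inputs. Its differential is a signed sum of all trees with two vertices $e_{w'}$ and $e_{w''}$ such that $w'+w''=w$.
\end{thmalpha}

We deduce this from a statement about polyvector fields with coefficients in a commutative algebra. Let $\g_{p,q}$ be the space of $(p+1)$-vector fields on a graded vector space whose coefficients are forms of degree $q+1$. The Schouten bracket respects this bigrading. Let $C=\bigoplus_{w\geq0} C^{(w)}$ be a commutative quadratic algebra with an additional grading $C=\bigoplus_{p,q\geq 0}C_{p,q}$ such that $C_{0,0}=\K$. There is a quadratic properad $\Pois_C$ whose representations are the degree two solutions of
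\[
[\gamma,\gamma]=0,\qquad \gamma\in\bigoplus_{p,q}C^{(1)}_{p,q}\otimes\g_{p,q}.
\]

\begin{thmalpha}\label{thmB}
If $C$ is a Koszul algebra, then $\Pois_C$ is a Koszul properad. For $m,n\geq1$ with $m+n\geq 3$, the generators of its minimal resolution with $m$ outputs and $n$ inputs form the bimodule $\sgn_m\otimes\mathbf 1_n\otimes (C_{m-1,n-1})^*$, placed in degree $2-m$. There are no other generators.
\end{thmalpha}

Theorem \ref{thmA} is the case of a polynomial ring in one variable. Polynomial rings in several variables give compatible Poisson structures of any prescribed degrees (\S\ref{compatible}). The coordinate rings of rational normal curves give Poisson structures which are not homogeneous (\S\ref{polynomial}). Besides the theorem of \cite{Kh}, the previously known cases include Lie $1$-bialgebras \cite{Me}, pairs of compatible Lie brackets \cite{DK,St1}, and the Lie $1$-bialgebras with two compatible cobrackets of \cite{St2}. Our proof does not use the Koszulness of any of these.

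The proof reduces arbitrary graphs to graphs with one sink, these to rooted trees, and rooted trees to ladders, whose complex is part of the bar complex of a commutative algebra. Filtering by directed paths goes back to Kontsevich, see \cite{MaV}, and associative algebras of operations with a marked input and a marked output also play a role in \cite{Kh}. Our induction rests on an auxiliary complex, spanned by the graphs in which every sink carries at least two marked outputs. This complex is reproduced by the reductions, and on ladders the condition on the sinks turns into the kernel of a retraction of Koszul algebras.

The paper is organized as follows. Section \ref{graphs} fixes the language of graph complexes and describes the filtrations we use. Section \ref{algebras} contains the commutative algebra. In Section \ref{defining} we define $\Pois_C$ together with its candidate resolution, and in Section \ref{computing} we prove Theorem \ref{thmB}. In Section \ref{geometry} we return to polyvector fields and derive Theorem \ref{thmA} and the other applications.

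We work over a field $\K$ of characteristic zero. We write $\N=\{0,1,2,\dotsc\}$ and $[r]=\{1,\dotsc,r\}$. The trivial and sign representations of the symmetric group $\s_n$ are denoted by $\mathbf 1_n$ and $\sgn_n$. For a graded vector space $V$ we put $V[i]^j=V^{i+j}$, and $\K^J$ is the vector space with basis $J$. A bar over an algebra or a properad denotes its augmentation ideal.

\section{Properads and graph complexes}\label{graphs}

In this section we recall the bar construction in the form in which we need it and state a lemma on cutting graphs in two. We refer to \cite{Va} for properads and their Koszul duality.

\subsection{Graphs}

A \emph{graph} has finitely many vertices, directed \emph{edges} between vertices, and input and output \emph{legs}, each attached to a vertex. Parallel edges are allowed and directed cycles are not. The inputs of a vertex are its incoming edges and input legs, and similarly for its outputs. Every vertex is required to have at least one input and at least one output. A graph may be disconnected or empty.

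By a \emph{path} we always mean a directed sequence of edges; every vertex has a trivial path to itself. A \emph{sink} is a vertex without outgoing edges. Every vertex has a path to some sink.

An edge $e$ from $u$ to $v$ is \emph{contractible} if it is the only path from $u$ to $v$. In this case merging $u$ and $v$ and deleting $e$ gives a graph $G/e$. Note that
\begin{equation}\label{sinks}
\text{every sink of $G/e$ is the image of a sink of $G$.}
\end{equation}

\subsection{The bar construction}\label{bar}

Let $\cQ=\bigoplus_{w\geq 0}\cQ^{(w)}$ be a weight graded dioperad whose weight zero part is spanned by the unit, and whose operations all have at least one input and one output. We regard $\cQ$ as a properad by letting all compositions along graphs of positive genus be zero. This is consistent because the genus is additive under substitution of graphs.

For finite sets $O$ and $I$, let $\cG(O,I)$ be the space spanned by graphs with output legs labeled by $O$, input legs labeled by $I$, and vertices decorated by $\bar\cQ[1]$, modulo isomorphisms of decorated graphs. The \emph{weight} of a decorated graph is the sum of the weights of its decorations, and its \emph{length} is the number of its vertices. The differential is the sum, with the usual signs, over all contractible edges, of the operation of contracting the edge and composing the two decorations. It preserves the weight and lowers the length by one.

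The connected graphs span a direct summand of $\cG(O,I)$, and these summands form the reduced bar construction $\BC(\cQ)$ of the properad $\cQ$. Indeed, the bar differential merges two adjacent vertices whenever this creates no directed cycle, and the result is zero if they are joined by more than one edge.

\begin{defn*}
A complex graded by weight and length is \emph{diagonal in weight $w$} if its homology in weight $w$ is concentrated in length $w$. It is \emph{diagonal} if this holds for all $w$.
\end{defn*}

Direct sums, direct summands and tensor products of diagonal complexes are diagonal, and so are their coinvariants under finite groups. A complex with a finite filtration is diagonal if the associated graded complex is.

\subsection{Minimal resolutions}

Suppose that $\BC(\cQ)$ is finite dimensional for each weight and each number of inputs and outputs. Its componentwise dual $\BC(\cQ)^*$ is then the quasi-free properad generated by $(\bar\cQ[1])^*$, with a differential $\delta$ that splits a vertex in two. Let $\cP$ be the quotient of the free properad on the generators of weight one by the images under $\delta$ of the generators of weight two. This is a quadratic properad. Recall that it is called \emph{Koszul} if its own bar construction is diagonal. The following is standard, cf.~\cite[\S 7]{Va}.

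\begin{lem}\label{duality}
If $\BC(\cQ)$ is diagonal, then $\BC(\cQ)^*$ is a minimal resolution of $\cP$, and $\cP$ is Koszul.
\end{lem}

\begin{proof}
In weight $w$ the complex $\BC(\cQ)^*$ has cohomology only in length $w$. A graph of weight and length $w$ has all its vertices of weight one. A graph of weight $w$ and length $w-1$ has one vertex of weight two and the others of weight one. Hence the cohomology in length $w$ is $\cP^{(w)}$, and the projection $\BC(\cQ)^*\to\cP$ is a quasi-isomorphism. The resolution is minimal since $\delta$ is quadratic.

In this resolution a generator of weight $w$ has homological degree $w-1$, where the homological degree is weight minus length. The bar homology of $\cP$ is the space of generators of a minimal resolution with the homological degree raised by one. It is therefore diagonal.
\end{proof}

\subsection{Cutting graphs}\label{cutting}

A \emph{cut} of a graph $G$ is a partition of its vertices into an \emph{upper} set $U$ and a \emph{lower} set $D$, either of which may be empty, such that no edge goes from $D$ to $U$. Label the edges from $U$ to $D$ by $[r]$ and sever them. This gives graphs $G_U$ and $G_D$ whose sets of output and input labels are
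\[
(O_1\sqcup[r],\,I_1)\quad\text{and}\quad (O_2,\,I_2\sqcup[r]),
\]
where $O=O_1\sqcup O_2$ and $I=I_1\sqcup I_2$. We call $\alpha=(r,O_1,I_1)$ the \emph{type} of the cut.

By a \emph{graph subcomplex} of $\cG(O,I)$ we mean a subcomplex spanned by all decorations of the graphs of some class. We say that these graphs belong to the subcomplex.

\begin{lem}\label{cutlemma}
Let $\cX$ be a graph subcomplex. Suppose that each graph of $\cX$ is given a cut, compatibly with isomorphisms, and that the following conditions hold.
\begin{enumerate}
\item\label{cuta} For each type $\alpha$ there are $\s_r$-stable graph subcomplexes $\cU_\alpha$ and $\cD_\alpha$ such that the pairs $(G_U,G_D)$ arising from the given cuts of type $\alpha$ are exactly the pairs of a graph of $\cU_\alpha$ and a graph of $\cD_\alpha$.
\item\label{cutb} Contracting an edge from $U$ to $D$ always strictly increases the weight of the upper part, or else it always strictly increases the weight of the lower part.
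\end{enumerate}
Then $\cX$ has a filtration, finite in each weight, with associated graded complex
\[
\bigoplus_\alpha\,(\cU_\alpha\otimes\cD_\alpha)_{\s_r}.
\]
\end{lem}

\begin{proof}
By \eqref{cuta}, gluing identifies the displayed space with $\cX$; taking coinvariants forgets the labeling of the severed edges. A path between two vertices of $U$ stays in $U$, and a path between two vertices of $D$ stays in $D$. Thus an edge of $G_U$ or $G_D$ is contractible there if and only if it is contractible in $G$. Contracting such an edge gives a graph glued from a graph of $\cU_\alpha$ and a graph of $\cD_\alpha$, so by \eqref{cuta} its given cut is the image of that of $G$. These terms of the differential preserve the weights of both parts and add up to the differential of the tensor product.

Filter $\cX$ by the weight of the part named in \eqref{cutb}. The remaining terms of the differential then vanish on the associated graded complex.
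\end{proof}

\section{Koszul algebras}\label{algebras}

The aim of this section is to show that a weighted form of the Segre product with a polynomial ring preserves Koszulness.

\subsection{Linear resolutions and retracts}

All algebras in this section are commutative and graded by weight, with finite dimensional components and with $\K$ in weight zero. For a weight graded module $N$ over such an algebra $A$, let $t_n(N)$ be the supremum of the weights occurring in $\Tor_n^A(N,\K)$. We put $t_n(N)=-\infty$ if this space is zero. An exact sequence $\dotsb\to M_1\to M_0\to N\to 0$ gives the inequality
\begin{equation}\label{ineq}
t_n(N)\leq\max_{0\leq i\leq n}t_{n-i}(M_i),
\end{equation}
as one sees by splitting it into short exact sequences.

A quotient $A/\fa$ has a \emph{linear resolution} if $\Tor_n^A(A/\fa,\K)$ is concentrated in weight $n$ for all $n$. Lower weights never occur, so this means that $t_n(A/\fa)\leq n$. The algebra $A$ is \emph{Koszul} if $\K$ has a linear resolution. We call $A/\fa$ a \emph{retract} of $A$ if the projection has a section which is a homomorphism of graded algebras. We need the following result of Ohsugi, Herzog and Hibi.

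\begin{prop}[Proposition 1.4 of \cite{OHH}]\label{retract}
A retract of a Koszul algebra $A$ is Koszul and has a linear resolution over $A$.
\end{prop}

\subsection{Weighted Segre products}

Let $C=\bigoplus_{q\in\N}C_q$ be an algebra with a second grading, compatible with the weight. For a finite dimensional vector space $V$ we put
\[
C\langle V\rangle:=\bigoplus_{q\in\N}C_q\otimes\Sym^qV.
\]
This is a subalgebra of $C\otimes\Sym V$, and we give it the weight grading coming from $C$ alone. When the second grading equals the weight it is the usual Segre product, for which the next result is due to Backelin and Fr\"oberg \cite{BF}. We have to allow generators of arbitrary second degrees, including zero. The argument adapts the method of shifted diagonal modules of \cite{CHTV,Bl}.

\begin{prop}\label{segre}
If $C$ is Koszul, then $C\langle V\rangle$ is Koszul.
\end{prop}

\begin{proof}
Put $A=C\langle V\rangle$; all the numbers $t_n$ below are taken over $A$. For $j\in\Z$ consider the $A$-module
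\[
N_j:=\bigoplus_{q\in\N}C_q\otimes\Sym^{q-j}V,
\]
where negative symmetric powers are zero. In particular $N_0=A$. We first construct two families of exact sequences of $A$-modules.

For $k>0$ the ideal $\Sym^{\geq k}V$ has a resolution by free modules $\Sym V\otimes W_i$, with $W_i$ concentrated in polynomial degree $k+i$. Take its part of polynomial degree $q+k$, tensor with $C_q$, and sum over $q\in\N$. This gives an exact sequence
\begin{equation}\label{seqa}
\dotsb\to N_2\otimes W_2\to N_1\otimes W_1\to N_0\otimes W_0\to N_{-k}\to 0,
\end{equation}
in which the $W_i$ have weight zero.

The algebra $C_0=C/C_{>0}$ is a retract of $C$. By Proposition \ref{retract} its minimal resolution over $C$ has terms $C\otimes Y_i$ with $Y_0=\K$ and $Y_i$ of weight $i$. The ideal $C_{>0}$ lies in positive second degree, and hence so do its syzygies. Thus $Y_i=\bigoplus_{r\geq1}Y_{i,r}$ for $i\geq1$, where $r$ is the second degree. Take the part of second degree $q$, tensor with $\Sym^{q-j}V$, and sum over $q$. This gives an exact sequence
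\begin{equation}\label{seqb}
\dotsb\to\bigoplus_{r\geq1}N_{j-r}\otimes Y_{2,r}\to\bigoplus_{r\geq1}N_{j-r}\otimes Y_{1,r}\to N_j\to C_0\otimes\Sym^{-j}V\to0.
\end{equation}

We claim that
\begin{equation}\label{bound}
t_n(N_j)\leq n+\max(j,0)\qquad\text{for all $n\in\N$ and $j\in\Z$.}
\end{equation}
Fix $n$ and assume this for all smaller values of $n$. The case $j=0$ is trivial. For $j<0$ we apply \eqref{ineq} to \eqref{seqa}. We have $t_n(N_0)\leq n$, and $t_{n-i}(N_i)\leq(n-i)+i=n$ for $1\leq i\leq n$, so $t_n(N_j)\leq n$. For $j>0$ we use a second induction on $j$. The last term of \eqref{seqb} now vanishes, and \eqref{ineq} gives
\[
t_n(N_j)\leq\max_{\substack{1\leq i\leq n+1\\ r\geq1}}\bigl(t_{n-i+1}(N_{j-r})+i\bigr)\leq n+1+(j-1)=n+j.
\]
This proves \eqref{bound}.

For $j=0$ the sequence \eqref{seqb} ends in $A\to C_0\to0$, and \eqref{bound} gives $t_{n-i}(N_{-r})+i\leq n$. Hence $t_n(C_0)\leq n$ for all $n$. Finally, $C_0$ is Koszul by Proposition \ref{retract}. Regard the linear resolution of $\K$ over $C_0$ as an exact sequence of $A$-modules. Then \eqref{ineq} yields $t_n(\K)\leq\max_i(t_{n-i}(C_0)+i)\leq n$.
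\end{proof}

\section{The resolution I: Defining the properad}\label{defining}

We now define $\Pois_C$. It is convenient to begin with its Koszul dual, from which both the properad and its candidate resolution can be read off.

\subsection{The Frobenius dioperad}\label{frob}

For $m,n\geq1$ with $m+n\geq3$, let $E(m,n)=\sgn_m\otimes\mathbf 1_n$ be spanned by a corolla $e_{m,n}$ of degree $2-m$, with $m$ outputs and $n$ inputs. In \cite{Me} Merkulov equips the free dioperad on $E$ with a differential $\delta$. The element $\delta e_{m,n}$ is the sum, with coefficients $\pm1$, of all trees with two vertices decorated by these corollas and with $m$ outputs and $n$ inputs.

The equation $\delta^2=0$ says that the dual maps define a dioperad $\cF$ with
\[
\cF(1,1)=\K,\qquad \cF(m,n)=E(m,n)^*[-1]\quad\text{for $m+n\geq3$.}
\]
It governs commutative Frobenius algebras with a coproduct of degree one. Since all the coefficients in $\delta$ are nonzero, it has the following property.
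\begin{enumerate}
\item[(F)] The spaces $\cF(m,n)$ with $m,n\geq1$ are one-dimensional, and the composition along any tree is an isomorphism.
\end{enumerate}

\subsection{The properad of a commutative algebra}\label{coefficients}

From now on $C$ is a commutative algebra generated by finitely many elements of weight one. It has an additional grading $C=\bigoplus_{p,q\in\N}C_{p,q}$, compatible with the weight, such that $C_{0,0}=\K$. None of these gradings contributes to signs. We put
\[
\cQ_C(m,n):=\cF(m,n)\otimes C_{m-1,n-1}.
\]
If a tree has $m$ outputs and $n$ inputs, and its vertices $v$ have $m_v$ outputs and $n_v$ inputs, then
\[
m-1=\sum_v(m_v-1)\qquad\text{and}\qquad n-1=\sum_v(n_v-1).
\]
Composing in $\cF$ and multiplying in $C$ therefore makes $\cQ_C$ a dioperad. It is weight graded by the weight of $C$, and we regard it as a properad as in \S\ref{bar}.

\begin{defn*}
We define $(\Pois_C)_\infty:=\BC(\cQ_C)^*$. This is the quasi-free properad generated by the spaces $E(m,n)\otimes(C_{m-1,n-1})^*$. The differential of $e_{m,n}\otimes\xi$ is obtained from $\delta e_{m,n}$ by distributing $\xi$ over the two vertices by the dual of the product of $C$.

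We define $\Pois_C$ to be the quadratic properad with generators $e_{m,n}\otimes\xi$ for $\xi$ of weight one, and relations $\delta(e_{m,n}\otimes\xi)=0$ for $\xi$ of weight two.
\end{defn*}

By Lemma \ref{duality}, Theorem \ref{thmB} follows once we know that $\BC(\cQ_C)$ is diagonal.

\section{The resolution II: Computing the homology}\label{computing}

Throughout this section $C$ is Koszul and $\cG(O,I)$ is the complex of graphs decorated by $\bar\cQ_C[1]$. We show that it is diagonal, passing from ladders to rooted trees and then to graphs of arbitrary genus.

\subsection{Four subcomplexes}

Let $S$ and $M$ be subsets of $O$, and let $s\in O$, $i\in I$ and $j\in\{1,2\}$. We consider the following subspaces of $\cG(O,I)$.
\begin{enumerate}
\item $\cX_j(S)$ is spanned by the graphs in which every sink carries at least $j$ legs from $S$.
\item $\cZ(s,M)$ is spanned by the graphs with exactly one sink, which carries the leg $s$ and at least one leg from $M$. The last condition is empty if $s\in M$.
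\item $\cT(s,M)\subset\cZ(s,M)$ is spanned by the \emph{rooted trees}, i.e.~the graphs in which every vertex other than the sink has exactly one outgoing edge. Any vertex may also carry output legs.
\item $\cL(s,M,i)\subset\cT(s,M)$ is spanned by the \emph{ladders}, i.e.~the rooted trees all of whose vertices lie on the path from the vertex carrying $i$ to the sink.
\end{enumerate}
The first two are graph subcomplexes by \eqref{sinks}. So are the last two, since contractions take rooted trees to rooted trees and ladders to ladders. Every vertex has an output, and therefore
\begin{equation}\label{all}
\cX_1(O)=\cG(O,I).
\end{equation}
When $O=I=\emptyset$, the empty graph belongs to $\cX_j(\emptyset)$. The other three complexes are zero in weight zero. All the assertions below, and all induction hypotheses, concern arbitrary $O$, $I$, $S$, $M$, $s$ and $i$.

\subsection{Ladders}

\begin{prop}\label{ladders}
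The complexes $\cL(s,M,i)$ are diagonal.
\end{prop}

\begin{proof}
Put $H=O\setminus\{s\}$ and $J=I\setminus\{i\}$, and consider the algebra
\[
A_H:=\bigoplus_{p,q}C_{p,q}\otimes\Sym^p(\K^H)\otimes\Sym^q(\K^J).
\]
It is Koszul by two applications of Proposition \ref{segre}, one for each of the gradings $p$ and $q$. If $s\in M$, put $\fa=\bar A_H$. Otherwise let $\fa$ be the kernel of the retraction $A_H\to A_{H\setminus M}$ which sets the variables in $M$ equal to zero. In both cases $A_H/\fa$ has a linear resolution by Proposition \ref{retract}. Consider the bar complex
\begin{equation}\label{algbar}
\bigoplus_{k\geq1}\fa\otimes\bar A_H^{\otimes(k-1)}.
\end{equation}
Its homology in length $k$ is $\Tor^{A_H}_{k-1}(\fa,\K)=\Tor^{A_H}_k(A_H/\fa,\K)$, so it is diagonal. The same then holds for its direct summand of degree one in each of the variables in $H$ and $J$. We identify this summand with $\cL(s,M,i)$.

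List the vertices of a ladder as $v_1,\dotsc,v_k$, starting from the sink. Each $v_l$ has one input and one output on the route from $i$ to $s$. Its remaining outputs and inputs are sets of legs $H_l$ and $J_l$. Thus a ladder is the same as a pair of decompositions
\[
H=H_1\sqcup\dotsb\sqcup H_k,\qquad J=J_1\sqcup\dotsb\sqcup J_k,
\]
where $H_1$ meets $M$ unless $s\in M$. The decoration of $v_l$ consists of an element of $\bar C_{|H_l|,|J_l|}$ and an element of a component of $\cF$.

By (F), composition identifies the tensor product of these $k$ components of $\cF$ with the fixed line $\cF(O,I)$. By associativity, these identifications are compatible with contractions. After this line is factored out, contracting the edge between $v_l$ and $v_{l+1}$ multiplies the two elements of $C$ and takes the unions $H_l\sqcup H_{l+1}$ and $J_l\sqcup J_{l+1}$. The only remaining sign is the alternating one coming from the shifts. This is the differential of the multilinear part of \eqref{algbar}.
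\end{proof}

\subsection{Rooted trees}

\begin{prop}\label{trees}
The complexes $\cT(s,M)$ are diagonal.
\end{prop}

\begin{proof}
We use induction on the weight. Every nonempty graph has an input leg, so we may assume that $I\neq\emptyset$ and fix $i\in I$. In a rooted tree, let $D$ be the set of vertices on the path from the vertex carrying $i$ to the sink, and let $U$ be its complement. This is a cut.

The graph $G_D$ is an arbitrary ladder of $\cL(s,M\cap O_2,i)$. The graph $G_U$ is a disjoint union of $r$ rooted trees, the $l$-th of which is an arbitrary tree of $\cT(l,\{l\})$. Contracting an edge from $U$ to $D$ adds the weight of a vertex of $U$ to the lower part. Hence Lemma \ref{cutlemma} applies.

The complexes $\cD_\alpha$ are diagonal by Proposition \ref{ladders}. The complexes $\cU_\alpha$ are direct sums of tensor products of complexes of rooted trees. Since $D$ is not empty, only trees of smaller weight occur, and the induction hypothesis applies to them.
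\end{proof}

\subsection{Graphs of arbitrary genus}

The next two lemmas form an induction in which the complexes $\cZ$ and $\cX_2$ are each expressed through the other.

\begin{lem}\label{onesink}
If the complexes $\cX_2(S)$ are diagonal in all weights less than $w$, then the complexes $\cZ(s,M)$ are diagonal in all weights up to and including $w$.
\end{lem}

\begin{proof}
Let $G$ be a graph of $\cZ(s,M)$ with sink $v_0$. Every vertex has a path to $v_0$. Let $D$ be the set of vertices with exactly one such path, and let $U$ be the set of those with at least two. Then $v_0\in D$. Any other vertex of $D$ has exactly one outgoing edge, and this edge ends in $D$. So we have a cut, and $G_D$ belongs to $\cT(s,M\cap O_2)$.

All the outgoing edges in $G$ of a sink of $G_U$ end in $D$. Their number is therefore the number of paths from this vertex to $v_0$, which is at least two. Thus $G_U$ belongs to $\cX_2([r])$.

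Conversely, glue any graph of $\cX_2([r])$ on top of any tree of $\cT(s,M\cap O_2)$. The sink $v_0$ of the tree is the only sink of the result, and the vertices of the tree still have exactly one path to it. Each upper vertex has a path to a sink of the upper graph, from which at least two edges enter the tree. It therefore has at least two paths to $v_0$. This verifies condition \eqref{cuta} of Lemma \ref{cutlemma}.

Now let $e$ be a contractible edge from $u\in U$ to $v\in D$. We have $v\neq v_0$, since there are at least two paths from $u$ to $v_0$. For any vertex $x$, deleting $e$ maps the paths from $x$ to $v_0$ in $G$ to paths in $G/e$. This map is injective: in a graph without directed cycles, two paths with the same endpoints coincide if the edges of one are among the edges of the other. Hence the image of $U$ lies in the upper set of $G/e$. This image includes the merged vertex, which has gained the positive weight of $v$. This verifies condition \eqref{cutb}.

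By Lemma \ref{cutlemma}, the associated graded complex is a direct sum of complexes
\[
\bigl(\cX_2([r])\otimes\cT(s,M\cap O_2)\bigr)_{\s_r}.
\]
The second factor is diagonal by Proposition \ref{trees} and has positive weight. In total weight at most $w$ the first factor thus occurs only in weights less than $w$, where it is diagonal by assumption.
\end{proof}

\begin{lem}\label{manysinks}
Let $w\geq1$ and $j\in\{1,2\}$. Suppose that the complexes $\cZ(s,M)$ are diagonal in all weights up to and including $w$, and that the complexes $\cX_j(S)$ are diagonal in all weights less than $w$. Then the complexes $\cX_j(S)$ are diagonal in weight $w$.
\end{lem}

\begin{proof}
A nonempty graph has a sink, so we may assume that $S\neq\emptyset$ and fix $s\in S$. In a graph $G$ of $\cG(O,I)$, let $v_0$ be the vertex carrying $s$; it need not be a sink. Let $U$ be the set of vertices with a path to $v_0$, and let $D$ be its complement. This is a cut, and $v_0$ is the only sink of $G_U$. Conversely, if the upper graph of some cut of $G$ has a unique sink and this sink carries $s$, then that cut is the one just described.

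The sinks of $G$ are the sinks of $G_D$, together with $v_0$ if no edge goes from $v_0$ to $D$. For $j=1$ the vertex $v_0$ imposes no condition, because it carries $s$. For $j=2$ it must either have an edge to $D$ or carry a second leg from $S$. Put
\[
M:=\begin{cases}\{s\}&\text{if $j=1$,}\\ \bigl((S\cap O_1)\setminus\{s\}\bigr)\sqcup[r]&\text{if $j=2$.}\end{cases}
\]
We conclude that $G$ belongs to $\cX_j(S)$ if and only if $G_U$ belongs to $\cZ(s,M)$ and $G_D$ belongs to $\cX_j(S\cap O_2)$.

If an edge from $U$ to a vertex $v\in D$ is contracted, then the image of every vertex of $U\cup\{v\}$ has a path to the vertex carrying $s$. So the weight of the upper part strictly increases. By Lemma \ref{cutlemma}, the associated graded complex is a direct sum of complexes
\[
\bigl(\cZ(s,M)\otimes\cX_j(S\cap O_2)\bigr)_{\s_r}.
\]
In total weight $w$, the weight of the first factor lies between $1$ and $w$, and that of the second is less than $w$. Both are diagonal in these weights by assumption.
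\end{proof}

\subsection{The minimal resolution of $\Pois_C$}

\begin{thm}\label{main}
If $C$ is Koszul, then $\BC(\cQ_C)$ is diagonal. Consequently $\Pois_C$ is Koszul and the projection $(\Pois_C)_\infty\to\Pois_C$ is a minimal resolution.
\end{thm}

\begin{proof}
In weight zero the complexes $\cX_j(S)$ contain at most the empty graph, and so they are diagonal. By Lemmas \ref{onesink} and \ref{manysinks} and induction on the weight, they are diagonal in all weights, for both $j=1$ and $j=2$. By \eqref{all} the complexes $\cG(O,I)$ are diagonal, and hence so are their direct summands spanned by connected graphs. The remaining assertions follow from Lemma \ref{duality}.
\end{proof}

Together with the description of the generators in \S\ref{coefficients}, this proves Theorem \ref{thmB}.

\begin{rem*}
The proof uses nothing about $\cF$ beyond (F). In particular, it does not rely on the vanishing of graphs with parallel edges for reasons of symmetry. Theorem \ref{main} therefore remains true when $\cF$ is replaced by the Frobenius dioperad with product and coproduct of any degrees, for instance by the Koszul dual of the dioperad of ordinary Lie bialgebras.
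\end{rem*}

\section{The resolution III: Geometrical interpretation}\label{geometry}

In this section we describe the representations of $\Pois_C$ in terms of polyvector fields and then make particular choices of $C$.

\subsection{Representations as polyvector fields}\label{reps}

Let $V$ be a finite dimensional graded vector space. A polyvector field on $V$ is a function of linear coordinates $t^a$ and of variables $\psi_a$ of degree $1-|t^a|$. The space $\g_{p,q}$ consists of the polynomials of order $p+1$ in the $\psi_a$ and of order $q+1$ in the $t^a$.

Let $\rho$ be a representation in $V$ of the free properad on $E$. The map $\rho(e_{m,n})\colon\Sym^nV\to\wedge^mV$ has degree $2-m$ and is the same as an element $\gamma_{m-1,n-1}\in\g_{m-1,n-1}$ of degree two. Put $\gamma=\sum\gamma_{p,q}$. Merkulov's computation \cite[Proposition 1.5.1]{Me} identifies $\rho(\delta e_{m,n})$, up to a nonzero constant, with the component of the Schouten bracket $[\gamma,\gamma]$ in $\g_{m-1,n-1}$. Extending scalars to $C$ in this identity gives the following.

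\begin{prop}\label{mc}
Representations of $(\Pois_C)_\infty$ in $V$ correspond bijectively to elements $\gamma\in\prod_{p,q}\bar C_{p,q}\otimes\g_{p,q}$ of degree two with $[\gamma,\gamma]=0$. The representations of $\Pois_C$ correspond to those $\gamma$ whose coefficients lie in $C^{(1)}$.
\end{prop}

\begin{proof}
A representation $\rho$ of the underlying free properad determines $\gamma$ by the rule that $\rho(e_{m,n}\otimes\xi)$ corresponds to $\xi(\gamma_{m-1,n-1})$. Since $\delta$ distributes $\xi$ by the dual of the product, $\rho(\delta(e_{m,n}\otimes\xi))$ is a nonzero multiple of $\xi$ applied to the corresponding component of $[\gamma,\gamma]$. Finally, $\rho$ factors through $\Pois_C$ exactly when it vanishes on the generators of weight at least two.
\end{proof}

In the three cases below all generators of $C$ have $p=1$. The generators of $\Pois_C$ then have degree zero, and its representations in ungraded vector spaces consist of ordinary bivector fields.

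\subsection{Homogeneous Poisson structures}

Let $C=\K[x]$, where $x$ has weight one and bidegree $(1,d-1)$. The properad $\Pois_C$ has one generator $\pi$, with two skew-symmetric outputs and $d$ symmetric inputs. Its single relation, with three outputs and $2d-1$ inputs, is the Jacobi identity $[\pi,\pi]=0$. Thus $\Pois_C=\Pois_d$.

The algebra $C$ is Koszul, and $x^w$ has bidegree $(w,w(d-1))$. Applying Theorem \ref{main} and putting
\[
e_w:=e_{w+1,\,w(d-1)+1}\otimes(x^w)^*,
\]
we obtain Theorem \ref{thmA}.

\subsection{Compatible Poisson structures}\label{compatible}

Fix $d_1,\dotsc,d_k\geq1$ and let $C=\K[x_1,\dotsc,x_k]$, where $x_l$ has weight one and bidegree $(1,d_l-1)$. For $\gamma=\sum x_l\pi_l$, the equation $[\gamma,\gamma]=0$ says that $[\pi_l,\pi_{l'}]=0$ for all $l$ and $l'$. Polynomial rings are Koszul, so Theorem \ref{main} applies.

\begin{cor}
The properad of $k$ pairwise compatible homogeneous Poisson structures of degrees $d_1,\dotsc,d_k$ is Koszul. Its minimal resolution has one generator for each nonzero $(w_1,\dotsc,w_k)\in\N^k$. This generator has degree $1-\sum w_l$, with $1+\sum w_l$ skew-symmetric outputs and $1+\sum w_l(d_l-1)$ symmetric inputs.
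\end{cor}

\begin{rem*}
Take all $d_l=1$ and adjoin a variable of bidegree $(0,1)$. For $k=1$ this gives the Lie $1$-bialgebras of \cite{Me}. For $k=2$ it gives the properad of \cite{St2}, where the ratio $x_2/x_1$ appears as a formal parameter.
\end{rem*}

\subsection{Polynomial and formal Poisson structures}\label{polynomial}

For $1\leq a\leq b\leq\infty$ with $a$ finite, let $\Pois_{[a,b]}$ be the properad of Poisson structures $\pi=\sum_{a\leq d\leq b}\pi_d$, where $\pi_d$ is homogeneous of degree $d$. It has one generator for each $\pi_d$, and its relations are the homogeneous components of $[\pi,\pi]=0$. In particular, $\Pois_{[1,\infty]}$ governs ordinary formal Poisson structures vanishing at the origin.

\begin{cor}
The properad $\Pois_{[a,b]}$ is Koszul. Its minimal resolution has one generator for each pair $(w,q)$ with $w\geq1$ and $w(a-1)\leq q\leq w(b-1)$. This generator has degree $1-w$, with $w+1$ skew-symmetric outputs and $q+1$ symmetric inputs.
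\end{cor}

\begin{proof}
Suppose first that $b$ is finite. Give $x^wy^q\in\K[x,y]$ weight $w$ and bidegree $(w,q)$, and put
\[
C:=\K[xy^{a-1},xy^{a},\dotsc,xy^{b-1}].
\]
For $\gamma=\sum_d xy^{d-1}\pi_d$, the coefficients of $[\gamma,\gamma]$ are the homogeneous components of $[\pi,\pi]$. Hence $\Pois_C=\Pois_{[a,b]}$. If $a=b$, then $C$ is a polynomial ring. Otherwise it is a Veronese subring of a polynomial ring in two variables, which is Koszul \cite{BF}. So Theorem \ref{main} applies.

For $b=\infty$ we define $C$ and $\cQ_C$ by the same formulas. A vertex of weight $w'$ has $w'+1\leq 2w'$ outputs, so a graph of weight $w$ has at most $2w$ edges. If it has $n$ input legs, then each of its vertices has at most $n+2w$ inputs. The part of the bar construction of weight $w$ with $n$ inputs is therefore the same for all $b\geq\max(a,n+2w)$, including $b=\infty$. It is thus finite dimensional and diagonal, and Lemma \ref{duality} completes the proof.
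\end{proof}

\begin{rem*}
All our statements concern graphs without directed cycles, that is, identities which involve no traces. We make no claim about the wheeled versions of these properads. The assumption that the Poisson structures vanish at the origin enters when an input leg is chosen in the proof of Proposition \ref{trees}.
\end{rem*}

\end{document}
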